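\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title[One distance between unitaries]{Is one distance enough to recover a unital JB$^*$-algebra from its unitaries?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Fix $0<r<2$. We show that, for unital JB$^*$-algebras $M$ and $N$ with sets of unitaries $\U(M)$ and $\U(N)$, the following assertions are equivalent:
\begin{enumerate}[$(a)$]
\item There is a complex linear isometry of $M$ onto $N$;
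\item There is a bijection $\Delta:\U(M)\to\U(N)$ such that $\|\Delta(u)-\Delta(v)\|<r$ if and only if $\|u-v\|<r$.
\end{enumerate}
Moreover, we describe all the bijections in $(b)$. If $M$ has no non-zero associative ideal, or if $\arcsin(r/2)/\pi$ is irrational, each of them is an isometry and agrees on every connected component with a real linear isometry of $M$ onto $N$. In all the remaining cases there are non-isometric ones. The same conclusions hold for bijections preserving the exact distance $r$ in both directions when $r<\sqrt2$ and $\dim M\geq 2$, and for homeomorphisms preserving in both directions any one distance $r\in(0,2]$. Thus a single distance can replace the whole metric in the theorems of Hatori--Moln\'ar and Cueto-Avellaneda--Peralta.
\end{abstract}

\maketitle

\section{Introduction}

The Mazur--Ulam theorem recovers the affine structure of a real normed space from its metric, and its hypothesis has been weakened in two ways. One may keep all distances and shrink the domain. This leads to Mankiewicz's theorem on convex bodies \cite{Man} and to Tingley's problem on unit spheres \cite{Ti}, a positive solution of which has recently been announced \cite{OAI}. Or one may keep the domain and retain a single distance. This is Aleksandrov's problem, whose model answer is the Beckman--Quarles theorem \cite{BQ}. In this paper we do both at once, the domain being the set of unitaries of a unital JB$^*$-algebra.\smallskip

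O. Hatori and L. Moln\'ar \cite{HM} showed that surjective isometries between unitary groups of von Neumann algebras extend to real linear isometries, and Hatori \cite{Ha} described the surjective isometries between unitary groups of arbitrary unital C$^*$-algebras. M. Cueto-Avellaneda and A.M. Peralta \cite{CP} carried the Hatori--Moln\'ar theorem over to the Jordan setting. They proved that the metric space $\U(M)$ determines a unital JB$^*$-algebra $M$ as a Banach space, and that surjective isometries between the unitary sets of JBW$^*$-algebras extend to real linear isometries. Together with Y. Enami, D. Hirota and T. Miura they later obtained the extension on each connected component, for all unital JB$^*$-algebras \cite{CEHMP}. These proofs rest on a local Mazur--Ulam argument, which uses arbitrarily small distances.\smallskip

Let us recall what is known about a single distance. In normed spaces of dimension at least two, bijections preserving distance one in both directions preserve the integer part of all distances, by a theorem of Th.M. Rassias and P. \v{S}emrl \cite{RS}. The rigidity of maps with the latter property, called step-isometries, is studied in \cite{BBGLW,WTL}. On a circle it depends on whether the length is rational \cite{AnSp}. Bijections preserving one angle on spheres and projective spaces of Hilbert spaces were determined by G.P. Geh\'er and M. Mori \cite{Ge,GM}. We know of no result of this kind for unitary groups of non-commutative C$^*$-algebras. Since these groups are bounded, the large scale arguments used in normed spaces are not available.\smallskip

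Let $0<r\leq 2$, and let $\Delta:\U(M)\to\U(N)$ be a bijection. We consider three alternative hypotheses, in which $u$ and $v$ run over $\U(M)$:
\begin{enumerate}[$(1)$]
\item $r<2$, and $\|\Delta(u)-\Delta(v)\|<r\Leftrightarrow\|u-v\|<r$;
\item $r<\sqrt2$, $\dim M\geq2$, and $\|\Delta(u)-\Delta(v)\|=r\Leftrightarrow\|u-v\|=r$;
\item $\Delta$ is a homeomorphism, and $\|\Delta(u)-\Delta(v)\|=r\Leftrightarrow\|u-v\|=r$.
\end{enumerate}
No continuity is assumed in $(1)$ or $(2)$. Throughout the paper we put
$$\theta=2\arcsin(r/2)\in(0,\pi].$$
Our main result, Theorem \ref{t main}, says that under any one of these hypotheses $\Delta$ agrees on each connected component with a surjective real linear isometry, modulo the largest associative ideal $N_c$ of $N$. It also determines the possible discrepancy. There is none if $N_c=\{0\}$ or if $\theta/\pi$ is irrational, and this condition is sharp (Corollary \ref{c sharp}). In every case $M$ and $N$ are linearly isometric (Corollary \ref{c identify}). For JBW$^*$-algebras we obtain a single linear extension (Theorem \ref{t JBW}). A surjective isometry satisfies $(1)$ for every $r<2$, so the extension theorems quoted above are special cases. We do not know whether the bound $\sqrt2$ in $(2)$ can be raised to $2$ (see Remark \ref{r limits}).\smallskip

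The proof first recovers, from the balls of radius $r$, the rotation $u\mapsto e^{i\theta}u$ and a local order. The order then identifies the pure states. This step is in the spirit of the work on order isomorphisms in \cite{Mo,vIR,RT}, although no result from there is used. Along each pure state $\Delta$ acts by a homeomorphism of the circle, and non-commutativity forces it to be a rotation. The remaining circle homeomorphisms are removed by averaging. This produces an isometry, to which \cite{CEHMP} applies.

\subsection{Definitions and background}

We refer to \cite{HOS,AS,CR} for JB- and JB$^*$-algebras. Let $M$ be a unital JB$^*$-algebra with triple product $\{\cdot,\cdot,\cdot\}$. For $u\in\U(M)$, the \emph{isotope} $M(u)$ is the Banach space $M$ with product $\{x,u,y\}$ and involution $\{u,x,u\}$. It is a JB$^*$-algebra with unit $u$, having the same unitaries and the same triple product as $M$ \cite[Lemma 2.1]{CP}. We write $M_u$ for its self-adjoint part, $\sigma_u(v)\subseteq\TT$ for the spectrum in $M(u)$ of a unitary $v$, and $\exp_u$, $\log_u$ for the exponential and principal logarithm of $M(u)$. Order and functional calculus for elements of $M_u$ always refer to $M(u)$. For $f\in C(\TT)$, the element $f(v)$ computed in $M(u)$ is jointly continuous in $(u,v)$, as approximation by trigonometric polynomials shows. Hence so is $\sigma_u(v)$, for the Hausdorff distance. We measure distances by
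$$d(u,v)=2\arcsin\frac{\|u-v\|}{2}=\max\{|t|: t\in[-\pi,\pi],\ e^{it}\in\sigma_u(v)\}.$$
If $d(u,v)<\pi$, then $v=\exp_u(ih)$ for a unique $h\in M_u$ with $\|h\|<\pi$, and $\|h\|=d(u,v)$. Thus the connected components of $\U(M)$ are open, and points in different components are at norm distance $2$. The component of $\one$ is denoted by $\U^0(M)$.\smallskip

By the Shirshov--Cohn theorem \cite[Theorem 7.2.5]{HOS}, two elements of $M_u$ and $u$ generate a JB$^*$-subalgebra of $M(u)$ which can be realized in some $B(H)$ with $u=I$. For unitaries $v,w$ in this subalgebra, $\sigma_v(w)$ is the spectrum of $v^*w$, and $d(v,w)$ is the supremum of the angles between $v\xi$ and $w\xi$. In particular, $d$ satisfies the triangle inequality. We write $O(u,t)$, $B(u,t)$ and $S(u,t)$ for the open ball, the closed ball and the sphere of $d$. For $t<\pi$ they are the images under $h\mapsto\exp_u(ih)$ of the corresponding subsets of $M_u$.\smallskip

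Let $\partial M$ be the set of extreme points of the closed unit ball of $M^*$. The set of pure states of $M(u)$ is $P(u)=\{\varphi\in\partial M:\varphi(u)=1\}$, and it separates the points of $M$. We shall use the following known facts.

\begin{enumerate}[(P1)]
\item \cite{FR85,FR86} The formula $P_2(s(\varphi))x=\varphi(x)s(\varphi)$ defines a bijection $\varphi\mapsto s(\varphi)$ from $\partial M$ onto the minimal tripotents of $M^{**}$. It takes $P(u)$ onto the minimal projections of $M(u)^{**}$. The weak$^*$ closed span of these tripotents, the \emph{atomic part} of $M^{**}$, is an $\ell_\infty$-sum of Cartan factors, which we call the \emph{factors} of $M$. The projection onto the atomic part is injective on $M$, and every projection in the atomic part of $M(u)^{**}$ is an orthogonal sum of minimal ones. We write $\varphi\perp\psi$ if $s(\varphi)\perp s(\psi)$, and we say that $\varphi$ \emph{belongs} to the factor containing $s(\varphi)$.
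\item \cite[Chapter 5]{AS} Two distinct minimal projections in the same factor lie in a spin subfactor. Hence they are joined by a norm continuous path of minimal projections.
\item (Transitivity; \cite[Proposition 2.3]{Ham}, \cite[Theorem 3.3]{BFMP}) If $\varphi,\psi\in P(u)$ are orthogonal, there is $a\in M_u$ with $a=s(\varphi)+P_0(s(\varphi))a$ and $a=P_0(s(\psi))a$.
\end{enumerate}

We say that $\varphi\in P(u)$ is \emph{sharp} on $h\in M_u$ with value $t$ if $\varphi((h-tu)^2)=0$, or equivalently if $h=ts(\varphi)+P_0(s(\varphi))h$. The elements on which $\varphi$ is sharp form a closed subspace, stable under functional calculus, and $\varphi(f(h))=f(t)$. Every spectral value of $h$ is a sharp value of some pure state. In (P3), $\varphi$ and $\psi$ are sharp on $a$ with values $1$ and $0$. Similarly, if $v$ is unitary and $|\varphi(v)|=1$, then $s(\varphi)$ lies under the spectral projection of $v$ at $\varphi(v)$. So pure states taking different unimodular values at $v$ are orthogonal, and
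\begin{equation}\label{eq spectrum}
\sigma_u(v)=\{\varphi(v)/\varphi(u):\varphi\in\partial M,\ |\varphi(u)|=|\varphi(v)|=1\}.
\end{equation}

A \emph{character} of $M$ is a unital Jordan $^*$-homomorphism into $\CC$. The elements of $\partial M$ belonging to one-dimensional factors are the unimodular multiples of characters. Let $M_c$ be the set of elements of $M$ whose component in each factor of dimension greater than one is zero. This closed ideal is central and associative, and it is the same for all isotopes. It contains every associative ideal, because the image of an ideal in a factor is either zero or weak$^*$ dense.\smallskip

Finally, surjective real linear isometries between unital JB$^*$-algebras map unitaries onto unitaries \cite[Corollary 3.2]{Da}, and the following converse holds.

\begin{theorem}[\cite{CEHMP}]\label{t known} Let $M$ and $N$ be unital JB$^*$-algebras. Every surjective isometry $\U^0(M)\to\U^0(N)$ is the restriction of a surjective real linear isometry $M\to N$. If there is one, then $M$ and $N$ are Jordan $^*$-isomorphic.
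\end{theorem}

\section{Unitaries in JB$^*$-algebras and balls of a fixed radius}

In this section we extract an order from the balls of radius $\theta$. We start with two consequences of transitivity. The second is a form of the excision of pure states (cf. \cite{AAP}).

\begin{lemma}\label{l states} Let $\varphi\in P(u)$ and $F_\varphi=\{x\in M_u:x\geq0,\ \varphi(x)=0\}$.
\begin{enumerate}[$(a)$]
\item The only state of $M(u)$ vanishing on $F_\varphi$ is $\varphi$.
\item For $y\in M_u$ and $\eta>0$ there is $x\in F_\varphi$ with $y\leq(\varphi(y)+\eta)u+x$.
\end{enumerate}
\end{lemma}

\begin{proof} $(a)$ The states vanishing on $F_\varphi$ form a weak$^*$ compact face, so it suffices to exclude a pure state $\psi\neq\varphi$. By (P1) there is a minimal projection $f\perp s(\varphi)$ with $\psi(f)>0$. By (P3) there is $a\in M_u$ with $\varphi(a^2)=0$ and $a^2\geq f$. Then $a^2\in F_\varphi$ and $\psi(a^2)>0$.

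$(b)$ For $x\in F_\varphi$ consider the set of states $\psi$ with $\psi(y-x)\geq\varphi(y)+\eta$. These compact sets are directed downwards. A common point would vanish on the cone $F_\varphi$ and be different from $\varphi$. So one of the sets is empty.
\end{proof}

The Cayley transform $K_u(a)=\exp_u(2i\arctan a)$ is a homeomorphism of $M_u$ onto $O(u,\pi)$. We call two unitaries $v,w$ \emph{transversal} if $1\notin\sigma_v(w)$, that is, if $d(-v,w)<\pi$.

\begin{lemma}\label{l Cayley} Let $a,b\in M_u$, $v=K_u(a)$ and $w=K_u(b)$.
\begin{enumerate}[$(a)$]
\item $v$ and $w$ are transversal if and only if $b-a$ is invertible.
\item If $\|a-b\|<2$, then $\sigma_v(w)\subseteq e^{i[0,\pi)}$ if and only if $a\leq b$.
\end{enumerate}
\end{lemma}

\begin{proof} We may compute in $B(H)$. Put $y=b-a$ and $c=a(1+a^2)^{-1}$. Then
$$w-v=2i(1-ib)^{-1}y(1-ia)^{-1},\qquad w+v=2(1-ib)^{-1}(1+yc)(1+ia).$$
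The first identity gives $(a)$. In $(b)$ we have $\|yc\|<1$, since $\|c\|\leq\frac12$. So $w+v$ is invertible, and
$$\tan\Big(\frac{1}{2i}\log(v^*w)\Big)=-i(w+v)^{-1}(w-v)=(1+ia)^{-1}(1+yc)^{-1}y(1-ia)^{-1}.$$
The right-hand side equals $TyT^*$ for the invertible operator $T=(1+ia)^{-1}(1+yc)^{-1/2}$, where the square root is given by the binomial series. It is therefore positive if and only if $y$ is.
\end{proof}

For each unitary $u$ we set
$$I(u)=\{v:\sigma_u(v)\subseteq e^{i(0,\theta)}\},\qquad J(u)=\{v:\sigma_u(v)\subseteq e^{i[0,\theta)}\}.$$
The set $I(u)$ is open and connected, and $J(u)=\overline{I(u)}\cap O(u,\theta)$. Put $\tau=\tan(\theta/4)\leq1$. For $v\in J(u)$, let $x_u(v)\in M_u$ be obtained by applying to $v$ the function
$$e^{it}\mapsto\frac12+\frac1{2\tau}\tan\Big(\frac t2-\frac\theta4\Big)\qquad(0\leq t<\theta).$$
Then $x_u$ is a homeomorphism of $J(u)$ onto $\{x\in M_u:x\geq0,\ \|x\|<1\}$, and $I(u)$ corresponds to the invertible elements. For $\varphi\in P(u)$ we have $\varphi(v)=1$ if and only if $\varphi(x_u(v))=0$.

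\begin{lemma}\label{l order} Let $v\in J(u)$.
\begin{enumerate}[$(a)$]
\item An element $w\in J(u)$ lies in $J(v)$ if and only if $x_u(v)\leq x_u(w)$.
\item Every $w\in J(v)$ close enough to $v$ lies in $J(u)$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $m=e^{i\theta/2}u$. The points of $J(u)$ are the $K_m(a)$ for which $a$ has spectrum in $[-\tau,\tau)$, and $x_u(K_m(a))=(e^{-i\theta/2}a+\tau u)/(2\tau)$. Write $v=K_m(a)$ and $w=K_m(b)$.

In $(a)$ we have $\|a-b\|<2$. Also $d(v,w)<\theta$, because both points lie in $B(e^{it/2}u,t/2)$ for some $t<\theta$. So Lemma \ref{l Cayley}$(b)$ applies. In $(b)$ the element $b$ is close to $a$, so its spectrum lies below $\tau$, and $b\geq a\geq-\tau m$ by the same lemma.
\end{proof}

\begin{definition} A \emph{$\theta$-map} is a homeomorphism $\Delta$ between the unitary sets of two unital JB$^*$-algebras, or between components of them, such that $d(\Delta(u),\Delta(v))<\theta$ if and only if $d(u,v)<\theta$.
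\end{definition}

The treatment of hypothesis $(2)$ in the next lemma adapts an argument of Rassias and \v{S}emrl \cite{RS}.

\begin{lemma}\label{l theta} A bijection $\Delta:\U(M)\to\U(N)$ satisfying $(1)$, $(2)$ or $(3)$ is a $\theta$-map.
\end{lemma}

\begin{proof} Assume $(3)$. If $\theta=\pi$, the relation $d<\theta$ is the negation of $d=\theta$. If $\theta<\pi$, it suffices to note that $O(u,\theta)$ is the component of $u$ in the complement of $S(u,\theta)$.\smallskip

Assume $(1)$, so that $\theta<\pi$. For each $\mu\in\TT\setminus\{1\}$ there is $\lambda\in\TT$ with $d(\lambda,1)<\theta<d(\lambda,\mu)$. Given $\varepsilon>0$, compactness yields $\lambda_1,\dots,\lambda_n\in\TT$ with
$$u\in\bigcap_j O(\lambda_ju,\theta)\subseteq O(u,\varepsilon).$$
So the open balls of radius $\theta$ generate the topology, in both algebras, and $\Delta$ is a homeomorphism.\smallskip

Assume $(2)$, so that $2\theta<\pi$. The spheres $S(u,\theta)$ in $\U(M)$ are infinite, hence $\dim N\geq2$ too, and the spheres of radius $\theta$ are connected in both algebras. We claim that
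$$d(u,v)\leq2\theta\iff S(u,\theta)\cap S(v,\theta)\neq\emptyset,\qquad d(u,v)\leq\theta\iff S(v,\theta)\subseteq B(u,2\theta).$$
These equivalences show that $\Delta$ preserves $d\leq\theta$ in both directions, and therefore satisfies $(1)$.

In each equivalence one implication is the triangle inequality. Suppose that $v=\exp_u(ih)$ with $0<\|h\|\leq2\theta$. The points $z_\pm=\exp_u(\pm i\theta h/\|h\|)$ lie in $S(u,\theta)$. We have $d(z_+,v)\leq\theta$, and $d(z_-,v)\geq\theta$ because $\theta<\|h\|+\theta<2\pi-\theta$. By connectedness, $S(u,\theta)$ meets $S(v,\theta)$.

Suppose next that $d(u,v)>\theta$. There is $\varphi\in P(v)$ with $\varphi(u)=e^{is}$ and $\theta<|s|\leq\pi$, say $s>0$. Put $t=\max(-\theta,s-\pi)$. As $\dim M\geq2$, there is $\psi\in P(v)$ orthogonal to $\varphi$. By (P3) and functional calculus we find $k\in M_v$ of norm $\theta$ on which $\varphi$ and $\psi$ are sharp with values $t$ and $\theta$. Then $z=\exp_v(ik)\in S(v,\theta)$, and $d(u,z)\geq s-t>2\theta$ by \eqref{eq spectrum}.
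\end{proof}

For $\theta<\pi$, let $V(v)$ be the set of all $z$ for which there is a unitary $y$ such that $v$ is an isolated point of $B(y,\theta)\cap B(z,\theta)$.

\begin{lemma}\label{l vertex} Let $\theta<\pi$. Then $e^{i\theta}v\in V(v)$, and $\sigma_v(z)\subseteq\{e^{i\theta},e^{-i\theta}\}$ for every $z\in V(v)$.
\end{lemma}

\begin{proof} For the first assertion take $y=e^{-i\theta}v$, and note that $1$ is an isolated point of $e^{i[0,2\theta]}\cap e^{i[-2\theta,0]}$.

Let $z\in V(v)$, with $y=\exp_v(ik)$ and $\|k\|\leq\theta$. Choose $0<t<\min(\theta,\pi-\theta)$ such that $B(v,2t)\cap B(y,\theta)\cap B(z,\theta)=\{v\}$, and put $v_1=\exp_v(itk/\theta)$. The triangle inequality gives $B(v_1,t)\subseteq B(v,2t)\cap B(y,\theta)$, and $z=\exp_{v_1}(ih)$ with $\|h\|\leq\theta+t$. Let $f_1(s)=\max(-t,s-\theta)$ and $f_2(s)=\min(t,s+\theta)$. Both points $\exp_{v_1}(if_j(h))$ lie in $B(v_1,t)\cap B(z,\theta)$, so both are equal to $v$. Hence $f_1(h)=f_2(h)$, which forces the spectrum of $h$ into $\{\pm(\theta+t)\}$. On this set $s-f_1(s)=\pm\theta$, and the result follows.
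\end{proof}

The following theorem is the basis of all that comes later.

\begin{theorem}\label{t order} Let $\Delta:\U^0(M)\to\U^0(N)$ be a $\theta$-map with $\Delta(\one)=\one$. There is a central projection $p\in N$ such that, for $C(x)=p\circ x+(\one-p)\circ x^*$, the $\theta$-map $\Delta_0=C\Delta$ satisfies
\begin{equation}\label{eq normal}
\Delta_0(e^{i\theta}u)=e^{i\theta}\Delta_0(u),\qquad\Delta_0(I(u))=I(\Delta_0(u)),\qquad\Delta_0(J(u))=J(\Delta_0(u))
\end{equation}
for all $u\in\U^0(M)$.
\end{theorem}

\begin{proof} For any central projection $p$, the map $C$ is a surjective real linear isometry fixing $\one$. The third identity in \eqref{eq normal} follows from the second, because $J(u)=\overline{I(u)}\cap O(u,\theta)$.\smallskip

\emph{Case $\theta<\pi$.} The map $\Delta$ preserves closed balls of radius $\theta$, so $\Delta(V(u))=V(\Delta(u))$. By Lemma \ref{l vertex}, $e^{i\theta}\one$ is an isolated point of $V(\one)$. Hence its image is isolated in $V(\one)\subseteq\U(N)$, and it has the form $e^{i\theta}p+e^{-i\theta}(\one-p)$ for a projection $p$. The set $V(\one)$ is invariant under Jordan $^*$-automorphisms. In particular it is invariant under $e^{tD}$ for $t\in\RR$, where $D$ is the derivation $y\mapsto x\circ(p\circ y)-p\circ(x\circ y)$ and $x=x^*$. It follows that $D(p)=0$. If $p\circ x=x/2$, then $D(p)=x/4$. So the Peirce $1$-space of $p$ is zero, and $p$ is central.

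Now $\Delta_0(e^{i\theta}\one)=e^{i\theta}\one$. By Lemma \ref{l vertex}, the continuous function $u\mapsto\|\Delta_0(e^{i\theta}u)-e^{i\theta}\Delta_0(u)\|$ takes values in $\{0,2\sin\theta\}$, so it vanishes on $\U^0(M)$. Finally, $I(u)$ is a component of $O(u,\theta)\cap O(e^{i\theta}u,\theta)$, and it contains all points of this intersection which are close to $u$. It is thus the only component having $u$ in its closure. This gives the second identity.\smallskip

\emph{Case $\theta=\pi$.} Put $\Gamma(u)=-\Delta(-u)$. Then $u$ and $v$ are transversal if and only if $\Gamma(u)$ and $\Delta(v)$ are. Fix $u$, and let $w=\Delta(u)$, $0<\delta<\pi$ and $R=\cot(\delta/2)$. Choose $0<\varepsilon<\delta$ with $\Delta(O(u,\varepsilon))\subseteq O(w,\delta)$. The ball $O(u,\varepsilon)$ is the component of $u$ in the set of points transversal to both $e^{\pm i\varepsilon}u$. So its image is the component of $w$ in the set of points transversal to both $c_\pm=\Gamma(e^{\pm i\varepsilon}u)$. Write $c_\pm=-K_w(a_\pm)$ with $a_\pm\in N_w$.

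Suppose that $x-a_+$ and $x-a_-$ are positive and invertible. By Lemma \ref{l Cayley}$(a)$ the path $-K_w(x+sw)$, $s\geq0$, is transversal to $c_\pm$. It tends to $w$ as $s\to\infty$, so it lies in $O(w,\delta)$. This means that the spectrum of $x+sw$ misses $[-R,R]$ for all $s\geq0$, whence $x\geq Rw$.

Given $\omega\in P(w)$ and $\eta>0$, Lemma \ref{l states}$(b)$ provides $b\in F_\omega$ with $a_--a_+\leq(\omega(a_--a_+)+\eta)w+b$. We may therefore take
$$x=a_++\big(\max(\omega(a_--a_+),0)+2\eta\big)w+b.$$
Letting $\eta\to0$, we obtain $\max(\omega(a_+),\omega(a_-))\geq R$. In the same way $\min(\omega(a_+),\omega(a_-))\leq-R$. Therefore
\begin{equation}\label{eq large}
|\omega(a_+)|\geq R\qquad\text{for all }\omega\in P(w).
\end{equation}
So the spectrum of $a_+$ misses $(-R,R)$, that is, $d(c_+,w)\leq\delta$. Letting $\delta\to0$ we get $\Gamma(u)=\Delta(u)$. Thus $\Delta$ is odd and preserves transversality.

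Now take $u=\one$, fix $\delta$ and $\varepsilon$ as above, and let $p\in N$ be the spectral projection of $a_+$ for $(-\infty,0)$. By \eqref{eq large} and (P2), the sign of $\omega(a_+)$ is constant on the pure states belonging to a given factor. So $p$ is $0$ or $1$ in each factor, and hence central. With this $p$ we have $\Delta_0(e^{i\varepsilon}\one)=C(c_+)\in I(\one)$. For every $u$, the spectrum of $\Delta_0(e^{i\varepsilon}u)$ relative to $\Delta_0(u)$ misses $\pm1$. By continuity of the spectrum, $\Delta_0(e^{i\varepsilon}u)\in I(\Delta_0(u))$ for all $u\in\U^0(M)$. Since $I(u)$ is a component of the set of points transversal to both $\pm u$, the second identity follows.
\end{proof}

\section{Bijections between sets of unitaries preserving one distance}

In Lemmas \ref{l Phi} to \ref{l average}, $\Delta:\U^0(M)\to\U^0(N)$ is a $\theta$-map satisfying \eqref{eq normal}. Note that $\Delta^{-1}$ is another such map. Our first task is to transport pure states.

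\begin{lemma}\label{l Phi} For each $u\in\U^0(M)$ there is a unique bijection $\Phi_u:P(u)\to P(\Delta(u))$ such that
$$\varphi(v)=1\iff(\Phi_u\varphi)(\Delta(v))=1\qquad(\varphi\in P(u),\ v\in J(u)).$$
If $\varphi\in P(u)\cap P(v)$ and $d(u,v)<\theta$, then $\Phi_u\varphi=\Phi_v\varphi$.
\end{lemma}

\begin{proof} Order $J(u)$ by means of $x_u$. By Lemma \ref{l order}$(a)$ and \eqref{eq normal}, $\Delta$ is an order isomorphism of $J(u)$ onto $J(\Delta(u))$ which maps $I(u)$ onto $I(\Delta(u))$. Put $L_\varphi=\{v\in J(u):\varphi(v)=1\}$.

The set $L_\varphi$ is disjoint from $I(u)$, and it is directed upwards by the usual argument for approximate units. Indeed, let $f(t)=t/(1-t)$. Its inverse $t\mapsto t/(1+t)$ is operator monotone. If $x,y\in F_\varphi$ have norm less than one, then $f^{-1}(f(x)+f(y))$ is an upper bound for them, lying in $F_\varphi$ and of norm less than one.

Conversely, let $G\subseteq J(u)\setminus I(u)$ be directed upwards. For $v\in G$, the states vanishing at $x_u(v)$ form a non-empty weak$^*$ compact face, and these faces are directed downwards. An extreme point $\varphi$ of their intersection is pure, and $G\subseteq L_\varphi$. Moreover, $L_\varphi\subseteq L_\psi$ implies $\varphi=\psi$ by Lemma \ref{l states}$(a)$. So the sets $L_\varphi$ are distinct, and they are exactly the maximal directed subsets of $J(u)\setminus I(u)$. This defines $\Phi_u$.\smallskip

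For the last assertion, suppose first that $v\in J(u)$ and $\varphi(v)=1$. Then $\Phi_u\varphi\in P(\Delta(v))$. Let $\Delta(w)\in J(\Delta(v))$ be close to $\Delta(v)$, with $(\Phi_v\varphi)(\Delta(w))=1$. Then $w\in J(v)$, $\varphi(w)=1$, and $w\in J(u)$ by Lemma \ref{l order}$(b)$. Hence $(\Phi_u\varphi)(\Delta(w))=1$. So $\Phi_u\varphi$ vanishes on all small elements of the cone $F_{\Phi_v\varphi}\subseteq N_{\Delta(v)}$, and $\Phi_u\varphi=\Phi_v\varphi$ by Lemma \ref{l states}$(a)$.

In general write $v=\exp_u(ih)$ with $\|h\|<\theta$, and let $w=\exp_u(ih^+)$, where $h^+$ is the positive part of $h$. Then $w\in J(u)\cap J(v)$ and $\varphi(w)=1$, so $\Phi_u\varphi=\Phi_w\varphi=\Phi_v\varphi$.
\end{proof}

Clearly the bijection associated with $\Delta^{-1}$ at $\Delta(u)$ is $\Phi_u^{-1}$.

\begin{lemma}\label{l circle} Each $\Phi_u$ preserves orthogonality in both directions. For $\varphi\in P(u)$ there is an increasing homeomorphism $g=g_{u,\varphi}$ of $\RR$ with the following properties.
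\begin{enumerate}[$(a)$]
\item $g(0)=0$, and $t\mapsto g(t)-t$ has periods $\theta$ and $2\pi$.
\item If $\varphi$ is sharp on $h\in M_u$ with value $s$, and $v=\exp_u(ih)$, then
$$\Phi_v(e^{-is}\varphi)=e^{-ig(s)}\Phi_u\varphi\qquad\text{and}\qquad g_{v,e^{-is}\varphi}(t)=g(s+t)-g(s).$$
\end{enumerate}
In particular, $(\Phi_u\varphi)(\Delta(e^{it}u))=e^{ig(t)}$ for all $t\in\RR$.
\end{lemma}

\begin{proof} For $\varphi\in P(u)$ put $\varphi_t=\Phi_{e^{it}u}(e^{-it}\varphi)$. By \eqref{eq normal} and the uniqueness in Lemma \ref{l Phi}, we have $\varphi_{t+\theta}=e^{-i\theta}\varphi_t$. Let $h$, $s$, $v$ be as in $(b)$. The functional $e^{-is}\varphi$ equals $1$ along the path $\exp_u(i(su+\lambda(h-su)))$, $0\leq\lambda\leq1$, which joins $e^{is}u$ to $v$. So Lemma \ref{l Phi} gives
\begin{equation}\label{eq transport}
\Phi_v(e^{-is}\varphi)=\varphi_s,\qquad\text{and in particular}\qquad\varphi_s(\Delta(v))=1.
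\end{equation}

Let $\psi\in P(u)$ be orthogonal to $\varphi$. Take $a$ as in (P3), and put $w_{s,t}=\exp_u(i(sa+t(u-a)))$. By \eqref{eq transport}, $\varphi_s$ and $\psi_t$ are pure states of $N(\Delta(w_{s,t}))$. At the unitary $\Delta(w_{s,t+\theta})$ they take the different values $1$ and $e^{i\theta}$. Therefore
\begin{equation}\label{eq perp}
\varphi_s\perp\psi_t\qquad\text{for all }s,t\in\RR.
\end{equation}
Taking $s=t=0$, and arguing in the same way with $\Delta^{-1}$, we obtain the first assertion.

It now follows from \eqref{eq perp} that $s(\varphi_t)$ is orthogonal to every minimal projection of $N(\Delta(u))^{**}$ which is orthogonal to $e=s(\varphi_0)$. By (P1) it is orthogonal to $z-e$, where $z$ is the unit of the atomic part. As $s(\varphi_t)$ lies in the atomic part, it belongs to the Peirce $2$-space of $e$, which is $\CC e$. Thus $\varphi_t$ is a unimodular multiple of $\varphi_0$. Since $\varphi_t(\Delta(e^{it}u))=1$, we can write
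$$\varphi_t=e^{-ig(t)}\varphi_0,\qquad e^{ig(t)}=\varphi_0(\Delta(e^{it}u)),$$
with $g$ continuous and $g(0)=0$. Both formulas in $(b)$ follow from \eqref{eq transport}, applied to $h$ and to $h+tu$.

For $0<t<\theta$ we have $\Delta(e^{it}u)\in I(\Delta(u))$, so $0<g(t)<\theta$ by continuity. Together with $(b)$, this shows that $g$ is strictly increasing. The continuous function $g(t+\theta)-g(t)$ is congruent to $\theta$ modulo $2\pi$, and its value at $0$ lies in $[0,\theta]$. So it is identically $\theta$, and $g(t)-t$ is bounded. Finally, $g(t+2\pi)-g(t)$ is a constant multiple of $2\pi$, which must be $2\pi$ by this boundedness.
\end{proof}

Non-commutativity enters only in the next lemma.

\begin{lemma}\label{l rigid} If $\theta/\pi$ is irrational, or if $\Phi_u\varphi$ belongs to a factor of dimension greater than one, then $g_{u,\varphi}(t)=t$ for all $t$.
\end{lemma}

\begin{proof} In the first case the continuous function $g_{u,\varphi}(t)-t$ has two incommensurable periods, so it is zero.

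For the second case we first observe that, for any $w$ and any $\varphi',\psi'\in P(w)$,
\begin{equation}\label{eq factor}
g_{w,\varphi'}=g_{w,\psi'}\quad\text{whenever $\Phi_w\varphi'$ and $\Phi_w\psi'$ belong to the same factor.}
\end{equation}
Indeed, by Lemma \ref{l circle}, every pure state of $N(\Delta(w))$ takes a unimodular value at $\Delta(e^{it}w)$. Non-orthogonal pure states must take the same value. By (P2), the value is constant on each factor, and \eqref{eq factor} follows by continuity in $t$.

The factor of $\Phi_u\varphi$ contains a minimal projection orthogonal to $s(\Phi_u\varphi)$. Let $\Phi_u\psi$ be the corresponding pure state. Then $\varphi\perp\psi$. Take $a$ as in (P3), and let $w=\exp_u(isa)$ with $s\in\RR$. By Lemma \ref{l circle}$(b)$, $\Phi_w(e^{-is}\varphi)$ is a multiple of $\Phi_u\varphi$, and $\Phi_w\psi=\Phi_u\psi$. So these two functionals belong to the same factor, and \eqref{eq factor} yields
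$$g_{u,\varphi}(s+t)-g_{u,\varphi}(s)=g_{w,e^{-is}\varphi}(t)=g_{w,\psi}(t)=g_{u,\psi}(t).$$
The left-hand side is thus independent of $s$, so $g_{u,\varphi}$ is additive. It is continuous and fixes $\theta$, hence it is the identity.
\end{proof}

On one-dimensional factors $g$ need not be the identity, and we correct $\Delta$ by averaging. Put
$$k(u)=\frac1\theta\int_0^\theta\Big(\frac1i\log_{\Delta(u)}\Delta(e^{it}u)-t\Delta(u)\Big)dt\in N_{\Delta(u)},\qquad\widetilde\Delta(u)=\exp_{\Delta(u)}(ik(u)).$$
The integrand is bounded, and jointly continuous in $(u,t)$ for $0\leq t<\theta$. So $\widetilde\Delta:\U^0(M)\to\U^0(N)$ is continuous. For $\varphi\in P(u)$, the state $\Phi_u\varphi$ is sharp on the integrand with value $g_{u,\varphi}(t)-t$. Hence it is sharp on $k(u)$ with value
$$m(u,\varphi)=\frac1\theta\int_0^\theta(g_{u,\varphi}(t)-t)\,dt,$$
and $\widetilde\Phi_u\varphi:=e^{-im(u,\varphi)}\Phi_u\varphi$ lies in $P(\widetilde\Delta(u))$. Let $h$, $s$, $v$ be as in Lemma \ref{l circle}$(b)$. Periodicity gives $m(v,e^{-is}\varphi)=m(u,\varphi)-g_{u,\varphi}(s)+s$, and therefore
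\begin{equation}\label{eq straight}
\widetilde\Phi_v(e^{-is}\varphi)=e^{-is}\widetilde\Phi_u\varphi,\qquad(\widetilde\Phi_u\varphi)(\widetilde\Delta(v))=e^{is}.
\end{equation}

\begin{lemma}\label{l average} The map $\widetilde\Delta$ is a surjective isometry of $\U^0(M)$ onto $\U^0(N)$. Its inverse is obtained by applying the same construction to $\Delta^{-1}$, and the corresponding maps on pure states are the inverses of the $\widetilde\Phi_u$.
\end{lemma}

\begin{proof} We mark with a prime the objects associated with $\Delta^{-1}$. Let $\varphi\in P(u)$, $\psi=\Phi_u\varphi$, $g=g_{u,\varphi}$, $g'=g'_{\Delta(u),\psi}$ and $m=m(u,\varphi)$. For $0\leq t<\theta$, the state $\psi$ is sharp on $\frac1i\log_{\Delta(u)}\Delta(e^{it}u)$ with value $g(t)$. Lemma \ref{l circle}$(b)$, for $\Delta$ and for $\Delta^{-1}$, gives
$$e^{-it}\varphi=\Phi_{e^{it}u}^{-1}(e^{-ig(t)}\psi)=e^{-ig'(g(t))}\varphi.$$
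So $g'=g^{-1}$ on $[0,\theta]$. Since $\int_0^\theta g+\int_0^\theta g^{-1}=\theta^2$, we get $m'(\Delta(u),\psi)=-m$. Now apply \eqref{eq straight} to $\Delta^{-1}$, with $h=k(u)$ and $s=m$:
$$\widetilde\Phi'_{\widetilde\Delta(u)}(\widetilde\Phi_u\varphi)=e^{-im}\widetilde\Phi'_{\Delta(u)}\psi=e^{-im}e^{im}\varphi=\varphi.$$
In particular $\varphi(\widetilde\Delta'(\widetilde\Delta(u)))=1=\varphi(u)$ for every $\varphi\in P(u)$, so $\widetilde\Delta'(\widetilde\Delta(u))=u$. By symmetry, $\widetilde\Delta'=\widetilde\Delta^{-1}$.

If $d(u,v)<\pi$, then \eqref{eq straight} and \eqref{eq spectrum} show that $\sigma_u(v)\subseteq\sigma_{\widetilde\Delta(u)}(\widetilde\Delta(v))$. The same holds for $\widetilde\Delta^{-1}$. Hence $d(\widetilde\Delta(u),\widetilde\Delta(v))$ is either $d(u,v)$ or $\pi$. Moving $v$ along the path $\exp_u(t\log_uv)$, $0\leq t\leq1$, we see by continuity that the second possibility never occurs. So $\widetilde\Delta$ preserves all distances smaller than $\pi$, and so does its inverse. It is therefore an isometry.
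\end{proof}

We can now prove the main result.

\begin{theorem}\label{t main} Let $M$ and $N$ be unital JB$^*$-algebras, let $0<r\leq2$ and $\theta=2\arcsin(r/2)$. Let $\Delta:\U(M)\to\U(N)$ be a bijection satisfying one of the following conditions for all $u,v\in\U(M)$:
\begin{enumerate}[$(1)$]
\item $r<2$, and $\|\Delta(u)-\Delta(v)\|<r\Leftrightarrow\|u-v\|<r$;
\item $r<\sqrt2$, $\dim M\geq2$, and $\|\Delta(u)-\Delta(v)\|=r\Leftrightarrow\|u-v\|=r$;
\item $\Delta$ is a homeomorphism, and $\|\Delta(u)-\Delta(v)\|=r\Leftrightarrow\|u-v\|=r$.
\end{enumerate}
Then $\Delta$ is a homeomorphism. For each connected component $\mathcal C$ of $\U(M)$ there is a surjective real linear isometry $\Psi:M\to N$, with $\Psi(\mathcal C)=\Delta(\mathcal C)$, such that:
\begin{enumerate}[$(a)$]
\item $\Delta(u)-\Psi(u)\in N_c$ for all $u\in\mathcal C$;
\item for each character $\chi$ of $N$ there is an orientation preserving homeomorphism $G_\chi$ of $\TT$, commuting with the rotation by $\theta$, such that $\chi(\Delta(u))=G_\chi(\chi(\Psi(u)))$ for all $u\in\mathcal C$.
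\end{enumerate}
If $\theta/\pi$ is irrational, or if $M$ or $N$ has no non-zero associative ideal, then $\Delta=\Psi$ on $\mathcal C$, and $\Delta$ is an isometry on the whole of $\U(M)$.

Conversely, a homeomorphism $\U(M)\to\U(N)$ which is described on each component by $(a)$ and $(b)$ preserves both relations $\|u-v\|<r$ and $\|u-v\|=r$ in both directions.
\end{theorem}

\begin{proof} By Lemma \ref{l theta}, $\Delta$ is a $\theta$-map. Pick $u_0\in\mathcal C$, replace $M$ and $N$ by $M(u_0)$ and $N(\Delta(u_0))$, and compose $\Delta$ with the map $C$ of Theorem \ref{t order}. This leaves $M_c$ and $N_c$ unchanged. It replaces each character by a unimodular multiple of it, or by the conjugate of such a multiple, which does not affect $(b)$. So we may assume that $\mathcal C=\U^0(M)$, $\Delta(\mathcal C)=\U^0(N)$, and \eqref{eq normal} holds. By Lemma \ref{l average} and Theorem \ref{t known}, $\widetilde\Delta$ extends to a surjective real linear isometry $\Psi$, and the two algebras are Jordan $^*$-isomorphic. In particular, $M_c=\{0\}$ if and only if $N_c=\{0\}$.\smallskip

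By Lemma \ref{l rigid}, every pure state of $N(\Delta(u))$ belonging to a factor of dimension greater than one vanishes at $k(u)$. So $k(u)\in N_c$, which gives $(a)$. If $\theta/\pi$ is irrational, all pure states vanish at $k(u)$. Thus $\Delta=\Psi$ on $\mathcal C$ when $\theta/\pi$ is irrational or $N_c=\{0\}$. Since points in different components are at distance $2$, $\Delta$ is then an isometry.\smallskip

To prove $(b)$, fix $\chi$ and $u$, and let $\varphi\in P(u)$ be such that $\Phi_u\varphi$ is a multiple of $\chi$. Suppose that $d(u,v)<\theta$ and $\chi(\Psi(v))=\chi(\Psi(u))$. Then $\widetilde\Phi_u\varphi$ is sharp with value $0$ on $\frac1i\log_{\Psi(u)}\Psi(v)$. Applying \eqref{eq straight} to $\Delta^{-1}$, and using Lemma \ref{l average}, we get $\varphi(v)=1$. So $\Phi_v\varphi=\Phi_u\varphi$ by Lemma \ref{l Phi}, and hence $\chi(\Delta(v))=\chi(\Delta(u))$.

We have shown that $\chi\circ\Delta$ is locally constant on the fibres of $\chi\circ\Psi$ in $\mathcal C$. These are connected, since the fibre of $\chi$ over $\lambda$ in $\U^0(N)$ is the image of $\U^0(N)$ under $w\mapsto\lambda\overline{\chi(w)}w$. Therefore $\chi\circ\Delta=G_\chi\circ\chi\circ\Psi$ for some $G_\chi:\TT\to\TT$. By \eqref{eq straight} and Lemma \ref{l circle},
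$$G_\chi\big(e^{it}\chi(\Psi(u))\big)=e^{ig_{u,\varphi}(t)}\chi(\Delta(u))\qquad(t\in\RR),$$
so $G_\chi$ has the stated properties.\smallskip

For the converse, it suffices to consider $u,v$ in the same component. Compute $d(\Delta(u),\Delta(v))$ and $d(\Psi(u),\Psi(v))=d(u,v)$ by \eqref{eq spectrum}. Both are attained maxima over functionals in $\partial N$. A functional belonging to a factor of dimension greater than one vanishes on $N_c$, so it contributes equally to both. Any other functional is a multiple of a character $\chi$, and $G_\chi$ preserves each of the relations $d<\theta$, $d=\theta$ and $d>\theta$ on $\TT$.
\end{proof}

The dichotomy in the theorem is exact.

\begin{corollary}\label{c sharp} Let $N$ be a unital JB$^*$-algebra and $0<r\leq2$. The following are equivalent:
\begin{enumerate}[$(a)$]
\item Every $\theta$-map of $\U(N)$ onto itself is an isometry;
\item $\theta/\pi$ is irrational, or $N$ has no non-zero associative ideal.
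\end{enumerate}
If they fail, some non-isometric homeomorphism of $\U(N)$ preserves both $\|u-v\|<r$ and $\|u-v\|=r$ in both directions.
\end{corollary}

\begin{proof} A $\theta$-map satisfies $(1)$ if $r<2$ and $(3)$ if $r=2$, so $(b)$ implies $(a)$. Suppose that $e^{in\theta}=1$ for some $n\geq1$, and that $f\in N_c$ is positive of norm one. Since $N_c$ is central, the formula
$$\Theta(u)=u\circ\exp\Big(\frac{i}{2n}\,f\circ\operatorname{Im}(u^n)\Big)$$
defines a continuous self-map of $\U(N)$ with $\Theta(u)-u\in N_c$. The solutions of $\Theta(u)=w$ are the elements $w\circ e^{-iy}$, where $y$ is a fixed point of the map
$$y\mapsto\frac1{2n}\,f\circ\operatorname{Im}(w^n\circ e^{-iny})$$
on the self-adjoint part of $N_c$. Evaluating at characters shows that this map has Lipschitz constant at most $\frac12$, and it depends continuously on $w$. So $\Theta$ is a homeomorphism. It has the form described in Theorem \ref{t main}, with $\Psi$ the identity and
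$$G_\chi(e^{it})=\exp\Big(i\Big(t+\frac{\chi(f)}{2n}\sin nt\Big)\Big).$$
Hence it preserves both relations. Taking $\chi$ with $\chi(f)=1$, we see that $d(\Theta(\one),\Theta(e^{it}\one))>t$ for small $t>0$.
\end{proof}

Even when non-isometric maps exist, one distance identifies the algebra. The next corollary strengthens \cite[Corollary 3.8]{CP}.

\begin{corollary}\label{c identify} Let $M$ and $N$ be unital JB$^*$-algebras, and fix $0<r<2$ and $0<r'<\sqrt2$. The following are equivalent:
\begin{enumerate}[$(a)$]
\item There is a complex linear isometry of $M$ onto $N$;
\item There is a real linear isometry of $M$ onto $N$;
\item Some bijection $\U(M)\to\U(N)$ preserves $\|u-v\|<r$ in both directions;
\item Some bijection $\U(M)\to\U(N)$ preserves $\|u-v\|=r'$ in both directions.
\end{enumerate}
Moreover, $M$ and $N$ are Jordan $^*$-isomorphic if and only if there is a bijection as in $(c)$ which maps $\one$ into $\U^0(N)$.
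\end{corollary}

\begin{proof} Clearly $(a)$ implies $(b)$, and $(b)$ implies $(c)$ and $(d)$ by restriction. Let $\Delta$ be as in $(c)$, or as in $(d)$ with $\dim M\geq2$. By Theorem \ref{t main}, $\U^0(M)$ is isometric to the component of $\Delta(\one)$. By Theorem \ref{t known}, $M$ is Jordan $^*$-isomorphic to $N(\Delta(\one))$, and also to $N$ if $\Delta(\one)\in\U^0(N)$. This gives $(a)$ and the non-trivial half of the last assertion. If $(d)$ holds and $\dim M=1$, the spheres of radius $r'$ in $\U(N)$ have two points, so $\dim N=1$.
\end{proof}

\begin{remark}\label{r limits}\normalfont The condition $\dim M\geq2$ cannot be removed from $(2)$. On $\TT$, rotating one coset of the subgroup generated by $e^{i\theta}$ through the angle $\theta$, and fixing all other points, preserves the distance $r$ in both directions and is discontinuous. Continuity cannot be removed from $(3)$ when $r=2$, even in higher dimensions: on $\U(\CC\oplus M)$ one may apply any odd permutation of $\TT$ to the first coordinate.

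Two questions on automatic continuity are left open here. We do not know whether a bijection preserving the exact distance $r$ in both directions must be a homeomorphism when $\sqrt2\leq r<2$ and $\dim M\geq2$, nor when $r=2$ and $M_c=\{0\}$.
\end{remark}

We end with JBW$^*$-algebras, where the following result extends \cite[Theorem 3.9]{CP} and, for von Neumann algebras, \cite[Corollary 3]{HM}.

\begin{theorem}\label{t JBW} Let $M$ and $N$ be JBW$^*$-algebras, and let $\Delta:\U(M)\to\U(N)$ be a bijection satisfying $(1)$, $(2)$ or $(3)$. Suppose that $M$ has no non-zero associative direct summand, or that $\arcsin(r/2)/\pi$ is irrational. Then $\Delta$ extends uniquely to a real linear isometry of $M$ onto $N$.
\end{theorem}

\begin{proof} The weak$^*$ closure of $M_c$ is an associative direct summand of $M$. So $M_c=\{0\}$ under the first assumption. Every unitary of a JBW$^*$-algebra is an exponential \cite[Remark 3.2]{CP}, so $\U(M)$ is connected and Theorem \ref{t main} provides the extension. It is unique because the unitaries span $M$ over $\RR$.
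\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C.A. Akemann, J. Anderson, G.K. Pedersen, Excising states of C$^*$-algebras, \emph{Canad. J. Math.} \textbf{38} (1986), 1239--1260.

\bibitem{AS} E.M. Alfsen, F.W. Shultz, \emph{Geometry of State Spaces of Operator Algebras}, Birkh\"auser, 2003.

\bibitem{AnSp} O. Angel, Y. Spinka, Geometric random graphs on circles, preprint, 2019.

\bibitem{BBGLW} P. Balister, B. Bollob\'as, K. Gunderson, I. Leader, M. Walters, Random geometric graphs and isometries of normed spaces, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 7361--7389.

\bibitem{BQ} F.S. Beckman, D.A. Quarles, On isometries of Euclidean spaces, \emph{Proc. Amer. Math. Soc.} \textbf{4} (1953), 810--815.

\bibitem{BFMP} L.J. Bunce, F.J. Fern\'andez-Polo, J. Mart\'{\i}nez Moreno, A.M. Peralta, A Sait\^o--Tomita--Lusin theorem for JB$^*$-triples and applications, \emph{Q. J. Math.} \textbf{57} (2006), 37--48.

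\bibitem{CR} M. Cabrera Garc\'{\i}a, A. Rodr\'{\i}guez Palacios, \emph{Non-Associative Normed Algebras}, Vol. 1, Cambridge University Press, 2014.

\bibitem{CEHMP} M. Cueto-Avellaneda, Y. Enami, D. Hirota, T. Miura, A.M. Peralta, Surjective isometries between unitary sets of unital JB$^*$-algebras, \emph{Linear Algebra Appl.} \textbf{643} (2022), 39--79; arXiv:2105.14870.

\bibitem{CP} M. Cueto-Avellaneda, A.M. Peralta, Can one identify two unital JB$^*$-algebras by the metric spaces determined by their sets of unitaries?, arXiv:2005.04794.

\bibitem{Da} T. Dang, Real isometries between JB$^*$-triples, \emph{Proc. Amer. Math. Soc.} \textbf{114} (1992), 971--980.

\bibitem{FR85} Y. Friedman, B. Russo, Structure of the predual of a JBW$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{356} (1985), 67--89.

\bibitem{FR86} Y. Friedman, B. Russo, The Gelfand--Naimark theorem for JB$^*$-triples, \emph{Duke Math. J.} \textbf{53} (1986), 139--148.

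\bibitem{Ge} G.P. Geh\'er, Symmetries of projective spaces and spheres, \emph{Int. Math. Res. Not. IMRN} (2020), 2205--2240.

\bibitem{GM} G.P. Geh\'er, M. Mori, The structure of maps on the space of all quantum pure states that preserve a fixed quantum angle, arXiv:2102.05780.

\bibitem{Ham} J. Hamhalter, Universal state space embeddability of Jordan--Banach algebras, \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 131--137.

\bibitem{HOS} H. Hanche-Olsen, E. St{\o}rmer, \emph{Jordan Operator Algebras}, Pitman, 1984.

\bibitem{Ha} O. Hatori, Isometries of the unitary groups in C$^*$-algebras, \emph{Studia Math.} \textbf{221} (2014), 61--86.

\bibitem{HM} O. Hatori, L. Moln\'ar, Isometries of the unitary groups and Thompson isometries of the spaces of invertible positive elements in C$^*$-algebras, \emph{J. Math. Anal. Appl.} \textbf{409} (2014), 158--167.

\bibitem{vIR} H. van Imhoff, M. Roelands, Order isomorphisms between cones of JB-algebras, arXiv:1904.09278.

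\bibitem{Man} P. Mankiewicz, On extension of isometries in normed linear spaces, \emph{Bull. Acad. Polon. Sci.} \textbf{20} (1972), 367--371.

\bibitem{Mo} M. Mori, Order isomorphisms of operator intervals in von Neumann algebras, arXiv:1811.01647.

\bibitem{OAI} OpenAI, A positive solution to Tingley's problem, preprint, 2026, github.com/openai/math.

\bibitem{RS} Th.M. Rassias, P. \v{S}emrl, On the Mazur--Ulam theorem and the Aleksandrov problem for unit distance preserving mappings, \emph{Proc. Amer. Math. Soc.} \textbf{118} (1993), 919--925.

\bibitem{RT} M. Roelands, S. Tiersma, An order-theoretic characterization of JB-algebras, arXiv:2507.09526.

\bibitem{Ti} D. Tingley, Isometries of the unit sphere, \emph{Geom. Dedicata} \textbf{22} (1987), 371--378.

\bibitem{WTL} R. Wang, L. Tang, J. Luo, Step-isometries on Banach spaces, arXiv:2611.09463.

\end{thebibliography}

\end{document}
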